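\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title[Hyperbolic Schr\"odinger maps]
{Finite time blow-up of small \\ hyperbolic Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that global regularity fails for Schr\"odinger maps from a flat
Lorentzian torus or cylinder with closed null lines. On the torus,
arbitrarily small smooth data can blow up for every K\"ahler target which is
not flat. On the cylinder, with the sphere or the hyperbolic plane as target,
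every small solution blows up unless it is constant along the closed null
lines. The proofs treat the equation as a hyperbolic system with infinitely
many characteristic speeds.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:1}
We are concerned with the lifespan of smooth solutions to the initial value
problem for hyperbolic Schr\"odinger maps
\begin{alignat}{2}
\p_tu&=J\nabla_y\p_xu &\quad\text{in}\quad&(0,T)\times M,
\label{pde}\\
u(0,x,y)&=u_0(x,y) &\quad\text{in}\quad&M,
\label{data}
\end{alignat}
where $u$ takes values in a K\"ahler manifold $N$ with metric
$\la\cdot,\cdot\ra$ and complex structure $J$, $\nabla$ is the covariant
derivative along $u$, $\T=\R/2\pi\Z$, and $M$ is the torus $\T^2$ or the
cylinder $\R_x\times\T_y$. The variables $x,y$ are null coordinates of a flat
Lorentzian metric. If $x=x_1+x_2$ and $y=x_1-x_2$, then
$4\nabla_y\p_xu=\nabla_1\p_1u-\nabla_2\p_2u$, and a map which is
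$2\pi$-periodic in $x,y$ is also $2\pi$-periodic in $x_1,x_2$.

The equation is the Schr\"odinger flow from a Lorentzian surface, and its
stationary solutions are the wave maps; see \cite{sw}. For the unit sphere
$N=\mathbb{S}^2$ it is the hyperbolic Heisenberg spin model. Up to a rescaling
of time, this is the case $b=0$ of the Ishimori system \cite{ishimori}
\begin{equation}
\begin{split}
\p_tu&=u\times(\p_1^2u-\p_2^2u)+b(\p_1\Phi\,\p_2u+\p_2\Phi\,\p_1u),\\
\Delta\Phi&=2u\cdot(\p_1u\times\p_2u).
\end{split}
\label{ishimori}
\end{equation}
The Hamiltonian $\int\la\p_xu,\p_yu\ra\,dxdy$ of \eqref{pde} has no sign, so it
does not control any derivative of $u$.

The known results on the plane point to regularity for small data. Soyeur
\cite{soyeur} constructed global solutions of \eqref{ishimori} on $\R^2$ for
small localized data. Kenig and Nahmod \cite{kn} studied rough local
solutions, and Bejenaru, Ionescu and Kenig \cite{bik} obtained global solutions
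of the integrable Ishimori system for data which are small in the critical
Sobolev space. For ordinary Schr\"odinger maps from the Euclidean plane to
$\mathbb{S}^2$, small energy implies global regularity \cite{bikt}, and the
blow-up solutions of \cite{mrr} and \cite{perelman} concentrate a harmonic
sphere. On the torus, closed null lines are known to raise the regularity
threshold of the cubic hyperbolic Schr\"odinger equation; see \cite{wang} and
\cite{shw}. As far as we know, it has remained open, for any domain and any
target, whether a smooth solution of \eqref{pde} can become singular.

We answer this question on the torus for all complete targets, and on the
cylinder for all small data. Let us fix the notation. We write
$du=(\p_xu,\p_yu)$, and $\nabla^kdu$ stands for its covariant derivatives of
order $k$ in $x,y$. The curvature tensor is normalized by
$[\nabla_\alpha,\nabla_\beta]=R(\p_\alpha u,\p_\beta u)$. When $N$ is
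$\mathbb{S}^2$ or the hyperbolic plane $\mathbb{H}^2$, its Gauss curvature is
denoted by $K=\pm1$. For a function $f$ of $y\in\T$ and $n\in\Z$, we put
$$
f_n=\frac1{2\pi}\int_\T f(y)e^{-iny}dy,\qquad \la n\ra=1+|n|.
$$
The size of a map $u_0$ on the cylinder is measured by
$$
[u_0]=\int_\R\Bigl(\sum_{k=0}^2\int_\T|\nabla_y^k\p_xu_0|^2dy\Bigr)^{1/2}dx,
$$
which is invariant under dilations in $x$.

\begin{definition}
A smooth map $u_0:M\to N$ is \emph{regular} if $\nabla^kdu_0\in L^2(M)$ for all
$k\geqslant0$. A smooth solution on $[0,T)\times M$ is \emph{regular} if each
norm $\|\nabla^kdu(t)\|_{L^2}$ is bounded on compact subintervals of $[0,T)$.
\end{definition}

On $\T^2$ every smooth solution is regular. Our results are the following.

\begin{theorem}
\label{torus}
Let $M=\T^2$, and let $N$ be a complete K\"ahler manifold. Then
\eqref{pde}-\eqref{data} has a global smooth solution for every smooth $u_0$ if
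and only if $N$ is flat. If $N$ is not flat, there is a point $o\in N$ such
that every $C^\infty$-neighborhood of the constant map $o$ contains a map
$u_0$ whose solution has a finite lifespan $T$ and satisfies
$$
\frac{C^{-1}}{T-t}\leqslant\|\p_xu(t)\|_{L^\infty}\leqslant\frac{C}{T-t},
\qquad \|\p_yu(t)\|_{L^\infty}\leqslant C
$$
for $0\leqslant t<T$, with some $C>0$.
\end{theorem}

\begin{theorem}
\label{cylinder}
Let $M=\R\times\T$, and let $N=\mathbb{S}^2$ or $\mathbb{H}^2$. There is an
absolute constant $\ep_0>0$ with the following property. If $u_0$ is regular
and $[u_0]\leqslant\ep_0$, then \eqref{pde}-\eqref{data} has a regular solution
on $[0,\infty)$ if and only if $\p_yu_0\equiv0$.
\end{theorem}

Maps independent of $y$ are stationary solutions. By
Theorem~\ref{cylinder} and Lemma~\ref{local} below, every other small regular
solution has a finite lifespan $T$, and
$\int_0^T\|du\|_{L^\infty}^2dt=\infty$. The same happens for negative times,
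since \eqref{pde} is invariant under $(t,x)\mapsto(-t,-x)$. For a fixed
profile we can also estimate the lifespan.

\begin{theorem}
\label{lifespan}
Let $M$ and $N$ be as in Theorem~\ref{cylinder}. Fix $o\in N$ and identify
$T_oN$ with $\mathbb{C}$. Let $\varphi\in C_0^\infty(M;\mathbb{C})$ satisfy
$\p_y\varphi\not\equiv0$, and let $T_\ep$ be the lifespan of the regular
solution with $u_0=\exp_o(\ep\varphi)$. Then
$$
\limsup_{\ep\downarrow0}\ep^2T_\ep\leqslant\frac1\mu,\qquad
\mu=\sup_{n\in\Z,\ x\in\R}\frac{Kn}{2}\,\p_x|\varphi_n(x)|^2>0 .
$$
\end{theorem}

The example at the end of Section~\ref{section:3} shows that the constant
$1/\mu$ cannot be improved in general. All three theorems use that the
$y$-lines are closed. They do not decide whether large finite energy solutions
on $\R^2$ can blow up.

Our approach is to regard $u(t,x,\cdot)$ as a loop in $N$. Then \eqref{pde} is
a first order system in $(t,x)$ whose coefficient $J\nabla_y$ is self-adjoint
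with discrete spectrum. The characteristic speeds are determined by the
holonomy of the loop, so the curvature of $N$ makes them depend on the
solution. Theorem~\ref{torus} comes from a simple wave of this system in the
sense of Lax \cite{lax}. The model for Theorems~\ref{cylinder} and
\ref{lifespan} is the work of John \cite{john} and H\"ormander
\cite{hormander} on finite strictly hyperbolic systems. Their results do not
apply here: we have infinitely many unbounded speeds, each of them double, and
none is genuinely nonlinear at a constant loop. We control all the
interactions at once by weighting each wave with the cumulative strength of
the faster waves behind it. This is a version of the functional of Glimm
\cite{glimm}; see \cite{schatzman} for its continuous form. We then prove that
the loops of a global solution must shrink to points as $t\to\infty$, and that
they can do so only if they are points from the start.

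Section~\ref{section:2} contains the local theory. Section~\ref{section:3}
constructs the simple waves and proves Theorem~\ref{torus}.
Section~\ref{section:4} diagonalizes the equation on the cylinder, and
Section~\ref{section:5} gives the a priori estimates.
Theorems~\ref{cylinder} and \ref{lifespan} are proved in
Section~\ref{section:6}.

\section{Uniqueness and local solutions}
\label{section:2}
The arguments of McGahagan \cite{mcgahagan} and of Ding and Wang \cite{dw} for
ordinary Schr\"odinger maps carry over to \eqref{pde} by means of one
identity. Let $Z$ be a vector field along a map $U:M\to N$. Integration by
parts gives
$$
\int_M\la J\nabla_y\nabla_xZ,Z\ra=-\int_M\la J\nabla_xZ,\nabla_yZ\ra
=-\int_M\la J\nabla_x\nabla_yZ,Z\ra ,
$$
and therefore
\begin{equation}
2\int_M\la J\nabla_y\nabla_xZ,Z\ra=\int_M\la JR(\p_yU,\p_xU)Z,Z\ra .
\label{skew}
\end{equation}

\begin{lemma}
\label{local}
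{\rm (i)} For $M$ and $N$ as in Theorem~\ref{torus} or Theorem~\ref{cylinder},
a regular solution is determined by its initial value.

\noindent
{\rm (ii)} For $M$ and $N$ as in Theorem~\ref{cylinder}, each regular $u_0$ has
a maximal regular solution on an interval $[0,T)$ with $T>0$. If $T<\infty$,
then $\int_0^T\|du\|_{L^\infty}^2dt=\infty$.
\end{lemma}

\begin{proof}
(i) Suppose that two regular solutions agree at a time $t_0$. For $t$ close to
$t_0$, join them by short geodesics $U(s,t,x,y)$, $0\leqslant s\leqslant1$, and
set $Z=\p_sU$. Then $\nabla_sZ=0$ and $\frac12\p_t|Z|^2=\p_s\la\p_tU,Z\ra$. We
integrate in $s$ and use \eqref{pde} at $s=0,1$ to get
$$
\frac12\p_t|Z|^2=\Bigl[\la J\nabla_y\p_xU,Z\ra\Bigr]_{s=0}^{1}
=\int_0^1\la J\nabla_y\nabla_xZ+JR(Z,\p_yU)\p_xU,Z\ra\,ds .
$$
By \eqref{skew}, $\frac{d}{dt}\|Z\|_{L^2}^2\leqslant C\|Z\|_{L^2}^2$. Hence $Z=0$.

(ii) We may replace $\mathbb{H}^2$ by a closed hyperbolic surface and lift the
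solution afterwards. As in \cite{dw}, add
$\nu(\nabla_x\p_xu+\nabla_y\p_yu)$, $0<\nu\leqslant1$, to the right hand side of
\eqref{pde}. The resulting system is strongly parabolic, and has a local
regular solution which continues as long as its norms stay bounded. Since
$\nabla R=0$, each component $Z$ of $\nabla^kdu$ satisfies
$$
\bigl|\nabla_tZ-J\nabla_y\nabla_xZ-\nu(\nabla_x^2+\nabla_y^2)Z\bigr|
\leqslant C_k\sum_{k_1+k_2+k_3=k}\ \prod_{j=1}^3|\nabla^{k_j}du| .
$$
The interpolation inequality
$\|\nabla^jdu\|_{L^{2k/j}}\leqslant
C\|du\|_{L^\infty}^{1-j/k}\|\nabla^kdu\|_{L^2}^{j/k}$
holds with a constant independent of $u$; see \cite[Section 12]{hamilton}.
Together with \eqref{skew}, it shows that
$E_k=\sum_{j\leqslant k}\|\nabla^jdu\|_{L^2}^2$ obeys
$$
E_k'\leqslant C_k\|du\|_{L^\infty}^2E_k
$$
uniformly for $0\leqslant\nu\leqslant1$. Moreover,
$\|du\|_{L^\infty}^2\leqslant CE_2$ by the Sobolev and Kato inequalities. Thus all
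$E_k$ are bounded on a time interval depending only on $E_2(0)$, and we can let
$\nu\downarrow0$ along a subsequence. The same inequality with $\nu=0$ gives the
continuation criterion.
\end{proof}

Part (ii) serves only to interpret our results. The proofs in
Section~\ref{section:6} bound the existence time of any regular solution.

\section{Simple waves in the loop space}
\label{section:3}
Assume that $N$ is not flat. For $v\in T_oN$, set $H(v)=\la JR(v,Jv)v,v\ra$. On
unit vectors this is the holomorphic sectional curvature. We regard $T_oN$ as a
complex vector space with $i=J$. The next lemma is a classical observation of
Berger \cite{berger}.

\begin{lemma}
\label{berger}
There are $o\in N$ and a unit vector $v\in T_oN$ such that $H(v)\ne0$, and
$H(v)$ is a simple eigenvalue of the Hermitian operator $S=JR(v,Jv)$ with
eigenvector $v$.
\end{lemma}

\begin{proof}
The function $H$ determines $R$ (\cite[Chapter IX, Section 7]{kono}). So there
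is a point $o$ at which $H\not\equiv0$. Let $v$ maximize $|H|$ on the unit
sphere of $T_oN$. We treat the case $H(v)>0$; in the other case the
inequalities are reversed. The derivative of $H$ at $v$ in the direction $w$ is
$4\la Sv,w\ra$, whence $Sv=H(v)v$. If $w$ is a unit vector orthogonal to $v$ and
$Jv$, then the mean of $H(v\cos\tau+e^{\theta J}w\sin\tau)$ over $\theta\in\T$
equals
$$
H(v)\cos^4\tau+4\la Sw,w\ra\cos^2\tau\sin^2\tau+H(w)\sin^4\tau .
$$
This is at most $H(v)$. Letting $\tau\to0$, we find
$\la Sw,w\ra\leqslant H(v)/2<H(v)$.
\end{proof}

With this $v$, consider the small circle $\gamma_\ep(y)=\exp_o(\ep e^{yJ}v)$.

\begin{lemma}
\label{simple}
For each sufficiently small $\ep>0$, there are $\delta>0$ and smooth maps
$\Gamma:(-\delta,\delta)\times\T\to N$ and $\lambda:(-\delta,\delta)\to\R$ such
that
$$
\Gamma(0,\cdot)=\gamma_\ep,\quad |\p_s\Gamma|=1,\quad
J\nabla_y\p_s\Gamma=-\lambda(s)\p_s\Gamma,\quad \lambda'(0)\ne0 .
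$$
\end{lemma}

\begin{proof}
For a loop $\gamma$, let $\Pi_y(\gamma)$ be the parallel transport from
$\gamma(0)$ to $\gamma(y)$. Identify the tangent spaces along $\gamma_\ep$ with
$T_oN$ by parallel transport along the radial geodesics. Then
$\Pi_y(\gamma_\ep)=I+O(\ep^2)$, and the usual expansion of the holonomy reads
$$
\Pi_{2\pi}(\gamma_\ep)=I-\pi\ep^2R(v,Jv)+O(\ep^3)=I+\pi\ep^2\bigl(JS+O(\ep)\bigr).
$$
By Lemma~\ref{berger}, this unitary operator has a simple eigenvalue
$e^{-2\pi i\lambda}$, where $\lambda=1+O(\ep^2)$, with a unit eigenvector
$v+O(\ep)$.

Fix $\ep$ and work in a coordinate chart containing $\gamma_\ep$. The transport
$\Pi_y(\gamma)$ solves a linear ordinary differential equation whose
coefficients are smooth in $\gamma$ and linear in $\p_y\gamma$. Therefore the
simple eigenvalue and the unit eigenvector extend to smooth functions
$\lambda(\gamma)$ and $v(\gamma)$ on a small $C^1$-neighborhood $\mathcal{U}$ of
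$\gamma_\ep$. The vector field
$$
V(\gamma)(y)=e^{\lambda(\gamma)yJ}\,\Pi_y(\gamma)v(\gamma)
$$
is $2\pi$-periodic, has unit length, and satisfies $J\nabla_yV=-\lambda V$. For
every $k\geqslant1$, $V$ is a smooth map from $\mathcal{U}\cap C^k$ to $C^k$.
Differentiating its equation in $y$, we get
$$
\|V(\gamma)\|_{C^k}\leqslant C\bigl(\|\gamma\|_{C^{k-1}}\bigr)
\bigl(1+\|\gamma\|_{C^k}\bigr),\qquad k\geqslant2 .
$$
Thus the solution of $\p_s\Gamma=V(\Gamma)$, $\Gamma(0)=\gamma_\ep$, which exists
in $\mathcal{U}$ for $|s|<\delta$, stays in every $C^k$ on the same interval and
is smooth. Put $\lambda(s)=\lambda(\Gamma(s))$.

It remains to compute $\lambda'(0)$. Applying $\nabla_s$ to
$(J\nabla_y+\lambda)V=0$, we have
$$
(J\nabla_y+\lambda)\nabla_sV+JR(\p_s\Gamma,\p_y\Gamma)V+\lambda'V=0 .
$$
Pair this with $V$ in $L^2(\T)$. The first term drops out because $J\nabla_y$ is
symmetric. At $s=0$ we have $\p_s\Gamma=V=e^{yJ}v+O(\ep)$ and
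$\p_y\Gamma=\ep Je^{yJ}v+O(\ep^2)$. Hence
$$
\lambda'(0)=-\frac1{2\pi}\int_\T\la JR(V,\p_y\Gamma)V,V\ra\,dy
=-\ep H(v)+O(\ep^2),
$$
which is not zero for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Suppose that $N$ is not flat. By Lemma~\ref{simple},
$u(t,x,y)=\Gamma(s(t,x),y)$ solves \eqref{pde} whenever
$$
\p_ts+\lambda(s)\p_xs=0 .
$$
Take $s(0,x)=s_0(x)=\eta\sin x$ with $0<\eta<\delta$. Choosing first $\ep$ and
then $\eta$ small, we can put $u_0$ in any given $C^\infty$-neighborhood of $o$.
The periodic function $\lambda(s_0)$ is not constant, so
$$
T=\Bigl(\max_{z\in\T}\bigl(-\p_z\lambda(s_0(z))\bigr)\Bigr)^{-1}\in(0,\infty).
$$
For $t<T$, the method of characteristics gives a smooth solution with
$$
s=s_0(z),\qquad \p_xs=\frac{s_0'(z)}{1+t\,\p_z\lambda(s_0(z))}
\qquad\text{at}\quad x=z+t\lambda(s_0(z)).
$$
The denominator is at least $1-t/T$. Equality holds at a maximizing point $z$,
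and $s_0'(z)\ne0$ there. Since $|\p_xu|=|\p_xs|$ and $\p_yu=\p_y\Gamma(s,y)$, the
stated bounds follow. By Lemma~\ref{local}(i), no smooth solution with this
initial value exists beyond $T$.

Now let $N$ be flat. Lift $u_0$ to a map $\tilde u_0$ from $\R^2$ to the
universal cover $\mathbb{C}^d$. The lift is equivariant under two commuting
affine unitary maps. For $w=\tilde u-\tilde u_0$ the problem becomes
$$
\p_tw=i\p_x\p_yw+i\p_x\p_y\tilde u_0,\qquad w(0)=0,
$$
where $w$ and the source term are equivariant under the linear parts of these
maps. After diagonalizing the linear parts, we can expand each component in the
functions $e^{i(k+\theta)\cdot(x,y)}$, $k\in\Z^2$, with a fixed $\theta\in\R^2$.
This yields a global smooth solution.
\end{proof}

For $N=\mathbb{S}^2$ there is an explicit simple wave. The map
\begin{equation}
u=(\sin s\cos y,\ \sin s\sin y,\ \cos s),\qquad s=s(t,x),
\label{example}
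\end{equation}
solves \eqref{pde} if $\p_ts+\cos s\,\p_xs=0$. For $s(0,x)=\ep f(x)$ with a real
$f\in C_0^\infty(\R)\setminus\{0\}$, it shows that $\ep^2T_\ep\to1/\mu$ in
Theorem~\ref{lifespan} when $\varphi=f(x)e^{iy}$. If $s$ is periodic in $x$ and
$c$ is the mean of $\cos s$, then \eqref{example} and $\p_x\Phi=2(\cos s-c)$,
$\p_y\Phi=0$, reduce \eqref{ishimori} to
$$
\p_ts+4\bigl((1-b)\cos s+bc\bigr)\p_xs=0 ,
$$
which preserves $c$. So the periodic Ishimori system also has small blow-up
solutions for every $b\ne1$.

\section{A hyperbolic system with infinitely many speeds}
\label{section:4}
From now on, $M=\R\times\T$, $N=\mathbb{S}^2$ or $\mathbb{H}^2$, and $u$ is a
regular solution on $[0,T)$, $T\leqslant\infty$. By the Sobolev inequality, each
$\nabla^kdu$ is bounded on compact time intervals and tends to zero as
$|x|\to\infty$, uniformly in $y$.

We express the derivatives of $u$ in a moving frame, as in \cite{csu}, and
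choose the frame so that it diagonalizes $J\nabla_y$. Take any smooth unit vector
field along $u(t,x,0)$, and extend it to $\tilde e(t,x,y)$, $y\in\R$, by parallel
transport in $y$. Since $[0,T)\times\R$ is simply connected, there is a smooth
real function $h(t,x)$, unique up to an additive integer, such that
$\tilde e(t,x,2\pi)=e^{-2\pi hJ}\tilde e(t,x,0)$. Then
$\mathbf{e}=e^{hyJ}\tilde e$ is smooth and periodic in $y$. For $\alpha=t,x,y$,
define
$$
\nabla_\alpha\mathbf{e}=A_\alpha J\mathbf{e},\quad
\psi_\alpha=\la\p_\alpha u,\mathbf{e}\ra+i\la\p_\alpha u,J\mathbf{e}\ra,\quad
D_\alpha=\p_\alpha+iA_\alpha ,
$$
and write $p=\psi_x$, $q=\psi_y$. The coefficient $A_y=h$ does not depend on $y$.
The equation and the structure equations are
\begin{equation}
\psi_t=iD_yp,\quad D_\alpha\psi_\beta=D_\beta\psi_\alpha,\quad
\p_\alpha A_\beta-\p_\beta A_\alpha=K\im(\psi_\alpha\overline{\psi_\beta}).
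\label{structure}
\end{equation}
Taking the mean in $y$ of the last equation with $\beta=y$, we find
\begin{equation}
\p_xh=\sum_{n}g_n,\qquad g_n:=K\im(p_n\overline{q_n}),
\label{hx}
\end{equation}
and we see that $\p_th$ is the mean of $K\im(\psi_t\bar q)$. Thus $\p_xh$ is
integrable in $x$, and the limits $h(t,\pm\infty)$ exist and do not depend on
$t$. They are integers, because the length of the loop $u(t,x,\cdot)$ tends to
zero as $|x|\to\infty$. We fix $h$ by requiring $h(t,-\infty)=0$.

Set
$$
\lambda_n=n+h,\qquad X_n=\p_t+\lambda_n\p_x,\qquad B^n=A_t+\lambda_nA_x,
$$
and introduce the following functions of $(t,x)$:
\begin{gather*}
P=\sum_n\la n\ra|p_n|,\qquad Q=\sum_n|q_n|,\qquad F_n=\sum_j|j-n||p_j|,\\
S_n=\sum_{l\ne n}|B^l_{n-l}||p_l| .
\end{gather*}
Here $B^l_m$ is the $m$-th Fourier coefficient of $B^l$. Note that $B^l_0$ is
real.

\begin{lemma}
\label{system}
For every $n\in\Z$,
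\begin{gather}
\p_tp_n+\p_x(\lambda_np_n)+iB^n_0p_n=-i\sum_{l\ne n}B^l_{n-l}p_l,
\label{peq}\\
X_nq_n+iB^n_0q_n=-i\sum_{m\ne0}B^n_mq_{n-m},
\label{qeq}\\
\sum_{m\ne0}|m||B^n_m|\leqslant QF_n .
\label{Bbound}
\end{gather}
\end{lemma}

\begin{proof}
The operator $D_y$ multiplies the $n$-th Fourier coefficient by $i\lambda_n$.
Hence $(\psi_t)_n=-\lambda_np_n$, and
\begin{equation}
\psi_t+\lambda_np=\sum_j(n-j)p_je^{ijy}.
\label{cancel}
\end{equation}
The $n$-th coefficient of $D_tp=D_x\psi_t$ is \eqref{peq}. Next,
$$
X_nq+iB^nq=D_tq+\lambda_nD_xq=D_y(\psi_t+\lambda_np).
$$
By \eqref{cancel}, the $n$-th coefficient of the right hand side vanishes, which
is \eqref{qeq}. Finally, \eqref{structure} gives
$$
\p_yB^n=X_nh-K\im\bigl((\psi_t+\lambda_np)\bar q\bigr).
$$
Since $X_nh$ is independent of $y$, \eqref{Bbound} follows from \eqref{cancel}
and Young's inequality in $\ell^1(\Z)$.
\end{proof}

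The essential feature of \eqref{Bbound} is that $p_n$ does not appear in $F_n$.
Two waves interact with a coefficient proportional to the difference of their
speeds.

We record some qualitative facts which justify the computations below. On a
compact time interval, $h$ and $\p_xh$ are bounded. So the $n$-characteristics
$$
\frac{d}{dt}x_n(t,z)=\lambda_n(t,x_n(t,z)),\qquad x_n(0,z)=z,
$$
exist on $[0,T)$, and $z\mapsto x_n(t,z)$ is an increasing diffeomorphism of $\R$.
Since $2\pi\sum_n\lambda_n^{2k}|p_n|^2=\int_\T|\nabla_y^k\p_xu|^2dy$, and likewise
for $q$, the functions $\sum_n\la n\ra^k(|p_n|+|q_n|)$ are continuous, tend to
zero as $|x|\to\infty$, and are bounded in $L^2_x\cap L^\infty_x$ on compact time
intervals.

\section{Interaction estimates}
\label{section:5}
Define the total strength of the waves and their rate of interaction by
$$
L(t)=\int_\R P\,dx,\qquad
I(t)=\sum_{j,l}\la j\ra\la l\ra|j-l|\int_\R|p_j||p_l|\,dx ,
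$$
and set $L_0=L(0)$. From $\nabla_x\p_yu=\nabla_y\p_xu$ we get
$\sup_x\|\p_yu_0\|_{L^2(\T)}\leqslant[u_0]$. Then \eqref{hx} gives
$|h(0,x)|\leqslant[u_0]^2$. By the Cauchy--Schwarz inequality in $n$,
\begin{equation}
L_0\leqslant C[u_0]\qquad\text{if}\quad[u_0]\leqslant1 .
\label{L0}
\end{equation}
We choose $\ep_0$ so that $[u_0]\leqslant\ep_0$ implies $L_0\leqslant1/10$.

\begin{lemma}
\label{fixedtime}
If $L(t)\leqslant1/4$, then $Q(t,x)\leqslant2L(t)$ and
$|h(t,x)|\leqslant2L(t)^2$ for all $x\in\R$.
\end{lemma}

\begin{proof}
The relation $D_xq=D_yp$ reads
$$
\p_xq_n+i(A_x)_0q_n=i\lambda_np_n-i\sum_{m\ne0}(A_x)_mq_{n-m}.
$$
Here $(A_x)_0$ is real, and $\sum_{m\ne0}|(A_x)_m|\leqslant PQ$ by
\eqref{structure}. Both $Q$ and $h$ vanish at $x=-\infty$. On any half-line
$(-\infty,x]$ where $Q\leqslant1$ and $|h|\leqslant1$, we have
$|\lambda_n|\leqslant\la n\ra$, and hence
$$
Q\leqslant\int_{-\infty}^xP(1+Q^2)\leqslant2L\leqslant\frac12,\qquad
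|h|\leqslant\int_{-\infty}^xPQ\leqslant2L^2\leqslant\frac18 .
$$
By continuity, these bounds hold on all of $\R$.
\end{proof}

\begin{lemma}
\label{glimm}
Suppose $L_0\leqslant1/10$. Then $L\leqslant2L_0$, $Q\leqslant4L_0$ and
$|h|\leqslant8L_0^2$ on $[0,T)$, and
\begin{gather}
\sum_n\la n\ra\int_0^T\!\!\int_\R S_n\,dxdt\leqslant16L_0^3,\qquad
\sum_n\la n\ra\sup_{0\leqslant t<T}\|p_n(t)\|_{L^1}\leqslant2L_0,
\label{source}\\
\int_0^TF_n(t,x_n(t,z))\,dt\leqslant2L_0\qquad
\text{for all}\quad n\in\Z,\ z\in\R .
\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{peq}, the locally Lipschitz function $|p_n|$ satisfies
\begin{equation}
\p_t|p_n|+\p_x(\lambda_n|p_n|)=r_n,\qquad|r_n|\leqslant S_n,
\label{balance}
\end{equation}
almost everywhere. Set $\Sigma(t)=\sum_n\la n\ra\|S_n(t)\|_{L^1}$. Since
$\la l+m\ra\leqslant2|m|\la l\ra$ for $m\ne0$, \eqref{Bbound} yields
\begin{equation}
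\Sigma\leqslant2\int_\R Q\sum_l\la l\ra|p_l|F_l\,dx
\leqslant2\|Q\|_{L^\infty_x}\,I .
\label{Sigma}
\end{equation}
In particular, $\Sigma$ is locally bounded on $[0,T)$. Integrating
\eqref{balance} along the characteristics, we see that $L$ is finite and
continuous, and
\begin{equation}
\sum_n\la n\ra\sup_{0\leqslant\tau\leqslant t}\|p_n(\tau)\|_{L^1}
\leqslant L_0+\int_0^t\Sigma\,d\tau .
\label{Lgrowth}
\end{equation}

Consider the weights $m_l(t,x)=\int_{-\infty}^x|p_l(t,x')|dx'$. By
\eqref{balance},
\begin{equation}
X_jm_l=-(l-j)|p_l|+\int_{-\infty}^xr_l\,dx' .
\label{weight}
\end{equation}
The functional
$$
G(t)=\sum_{j<l}\la j\ra\la l\ra\int_\R m_l|p_j|\,dx
$$
satisfies $0\leqslant G\leqslant L^2/2$. From \eqref{balance} and \eqref{weight} we
obtain
$$
G'=\sum_{j<l}\la j\ra\la l\ra\int_\R\bigl(|p_j|X_jm_l+m_lr_j\bigr)dx
\leqslant-\frac12I+L\Sigma .
$$
Let $[0,t]$ be an interval on which $L\leqslant1/4$, and let $L^*$ be the maximum
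of $L$ there. Lemma~\ref{fixedtime} and \eqref{Sigma} give $\Sigma\leqslant4LI$, so
that $G'\leqslant-I/4$. Consequently,
$$
\int_0^tI\,d\tau\leqslant4G(0)\leqslant2L_0^2,\qquad
\int_0^t\Sigma\,d\tau\leqslant8L_0^2L^* .
$$
Now \eqref{Lgrowth} gives $L^*\leqslant L_0+8L_0^2L^*$, and hence
$L^*\leqslant2L_0<1/4$. By continuity, $L\leqslant2L_0$ on $[0,T)$. The bounds for
$Q$ and $h$ and the estimates \eqref{source} follow.

For $l>n$, integrate \eqref{weight} with $j=n$ along an $n$-characteristic. Since
$m_l\geqslant0$, we get
$$
|l-n|\int_0^T|p_l(t,x_n(t,z))|\,dt
\leqslant\|p_l(0)\|_{L^1}+\int_0^T\|S_l\|_{L^1}dt .
$$
The same inequality holds for $l<n$, with $\int_x^\infty|p_l|dx'$ in place of $m_l$
in the proof. The sum over $l$ is at most $L_0+16L_0^3\leqslant2L_0$, which is
\eqref{flux}.
\end{proof}

\section{Compression of characteristics}
\label{section:6}
We continue to assume $L_0\leqslant1/10$. Fix $n$, and evaluate all functions at
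$(t,x_n(t,z))$. A prime denotes the derivative in $t$ at fixed $z$. Set
$$
\rho=\p_zx_n>0,\qquad w=\rho p_n,\qquad \beta_n=\rho g_n=K\im(w\overline{q_n}).
$$
We first show that $\beta_n$ drives the Jacobian $\rho$, and that it changes very
little.

\begin{lemma}
\label{jacobian}
There is a function $E(t,z)>0$ with $|\log E|\leqslant8L_0^2$ such that
\begin{equation}
0<\rho E=1+\int_0^t\beta_nE\,d\tau\qquad\text{for}\quad0\leqslant t<T.
\label{rho}
\end{equation}
Moreover,
\begin{equation}
\int_\R\int_0^T|\beta_n'|\,dtdz\leqslant128L_0^4 .
\label{variation}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{glimm},
\begin{equation}
\int_0^TQF_n\,dt\leqslant8L_0^2
\label{QF}
\end{equation}
on every $n$-characteristic. From \eqref{hx} we have
$$
\rho'=\rho\,\p_xh=\beta_n+\rho\sum_{j\ne n}g_j,\qquad
\Bigl|\sum_{j\ne n}g_j\Bigr|\leqslant QF_n .
$$
This gives \eqref{rho} with $E=\exp(-\int_0^t\sum_{j\ne n}g_j\,d\tau)$.

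Next, Lemma~\ref{system} implies
$$
|w'+iB^n_0w|\leqslant\rho S_n,\qquad|q_n'+iB^n_0q_n|\leqslant Q^2F_n .
$$
The real coefficient $B^n_0$ cancels in the derivative of $w\overline{q_n}$, and so
$$
|\beta_n'|\leqslant4L_0\bigl(\rho S_n+|w|QF_n\bigr).
$$
Since $\rho\,dz=dx$, \eqref{source} gives
$\iint\rho S_n\,dtdz\leqslant16L_0^3$, and therefore
$$
\int_\R\sup_t|w|\,dz\leqslant L_0+16L_0^3\leqslant2L_0 .
$$
Together with \eqref{QF}, these bounds prove \eqref{variation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cylinder}]
If $\p_yu_0\equiv0$, then $u(t)=u_0$ is a global regular solution. Conversely,
suppose that $[u_0]\leqslant\ep_0$ and that $u$ is a regular solution with
$T=\infty$. We prove $q\equiv0$ in three steps.

\emph{Step 1: no compression survives.}
By \eqref{variation}, $\beta_n(t,\cdot)$ converges as $t\to\infty$, almost
everywhere and in $L^1(\R)$, to a function $\beta_n^\infty$. If
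$\beta_n^\infty(z)<0$, the right hand side of \eqref{rho} tends to $-\infty$, which
is impossible. Thus $\beta_n^\infty\geqslant0$ almost everywhere. With
$f^-=\max(-f,0)$, it follows that
\begin{equation}
\int_\R g_n^-(t,x)\,dx=\int_\R\beta_n^-(t,z)\,dz\longrightarrow0
\qquad(t\to\infty)
\label{negative}
\end{equation}
for every $n\in\Z$.

\emph{Step 2: the loops shrink to points.}
The limit $h(t,+\infty)$ is an integer of modulus at most $8L_0^2<1$. Hence it is
zero, and \eqref{hx} gives $\sum_n\int_\R g_n\,dx=0$. Therefore
$$
\sum_n\|g_n(t)\|_{L^1}=2\sum_n\|g_n^-(t)\|_{L^1}.
$$
Since $|g_n|\leqslant4L_0|p_n|$, \eqref{source} shows that
$\sum_n\la n\ra\sup_t\|g_n(t)\|_{L^1}<\infty$. By \eqref{negative} and dominated
convergence, the right hand side above tends to zero. So each
$\|g_n(t)\|_{L^1}$ tends to zero, and dominated convergence again gives
$\sum_n\la n\ra\|g_n(t)\|_{L^1}\to0$. On the other hand, $D_xq=D_yp$ and
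Parseval's identity yield
$$
\p_x\sum_n|q_n|^2=2\re\sum_ni\lambda_np_n\overline{q_n}=-2K\sum_n\lambda_ng_n .
$$
Integrating from $x=-\infty$, we conclude that
\begin{equation}
\sup_{x\in\R}\sum_n|q_n(t,x)|^2
\leqslant2\sum_n\la n\ra\|g_n(t)\|_{L^1}\longrightarrow0\qquad(t\to\infty).
\label{shrink}
\end{equation}

\emph{Step 3: the loops were points from the start.}
Let $\sigma=\sup_{n,t,x}|q_n(t,x)|$, which is at most $4L_0$. By \eqref{qeq},
\eqref{Bbound} and \eqref{QF}, for $t<t_1$,
$$
|q_n(t,x_n(t,z))|\leqslant|q_n(t_1,x_n(t_1,z))|+8L_0^2\sigma .
$$
Let $t_1\to\infty$ and use \eqref{shrink}. Every point $(t,x)$ lies on an
$n$-characteristic, so we obtain $\sigma\leqslant8L_0^2\sigma$. Hence $\sigma=0$, that
is, $\p_yu\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifespan}]
There is $n\ne0$ such that the compactly supported function $|\varphi_n|^2$ does
not vanish identically. Its derivative takes both signs, so $\mu>0$. By
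\eqref{L0}, $L_0=O(\ep)$, and Lemma~\ref{jacobian} applies on $[0,T_\ep)$ for small
$\ep$.

Let $\mathbf{e}^0$ be the unit vector field along $u_0$ obtained from
$1\in T_oN$ by radial parallel transport. Its connection coefficients are
$O(\ep^2)$. We may take $\mathbf{e}=\mathbf{e}^0$ on $\{t=0,\ y=0\}$. Then, at
$t=0$, we have $h=O(\ep^2)$ and $\mathbf{e}=\mathbf{e}^0+O(\ep^2)$, so that
$p=\ep\p_x\varphi+O(\ep^3)$ and $q=\ep\p_y\varphi+O(\ep^3)$ uniformly. Consequently,
$$
\beta_n(0,z)=K\ep^2\im\bigl(\p_z\varphi_n\cdot\overline{in\varphi_n}\bigr)+O(\ep^4)
=-\frac{Kn}{2}\,\ep^2\,\p_z|\varphi_n(z)|^2+O(\ep^4).
$$
Given $0<\mu_1<\mu$, choose $n$ and an interval of positive length, independent of
$\ep$, on which $\frac{Kn}{2}\p_z|\varphi_n|^2\geqslant\mu_1$. By \eqref{variation},
this interval contains a point $z$ with
$\int_0^{T_\ep}|\beta_n'|\,dt\leqslant C\ep^4$. At that point
$\beta_n(t,z)\leqslant-\mu_1\ep^2+C\ep^4$ for all $t<T_\ep$. Since $E=1+O(\ep^2)$,
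\eqref{rho} gives
$$
0<1-t\mu_1\ep^2(1-C\ep^2)\qquad\text{for}\quad0\leqslant t<T_\ep .
$$
Thus $\limsup_{\ep\downarrow0}\ep^2T_\ep\leqslant1/\mu_1$, and the theorem follows on
letting $\mu_1\uparrow\mu$.
\end{proof}

\end{document}
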